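\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Which distances can a non-classical gravitational state have?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that we are handed the mutual distances of a continuum of observers, and that they fail to add up. Can they be the averages in some superposition of geometries? Subadditivity is known to be necessary. I prove a converse: in two and three dimensions every smooth, strictly subadditive distance is exactly an average distance near each observer. In four or more dimensions this is false, and I find the condition that replaces it. At large separations, in three or more dimensions, every distance bounded by that of the average metric is a limit of average distances with vanishing variance.
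\end{abstract}

\section{Introduction}

By an \emph{average distance} I mean the root mean square of the geodesic distance between two labelled observers, in a state that superposes different geometries. Piazza~\cite{Glimmers,Moriond} introduced this quantity and showed by example that it need not be Riemannian. It has a locally flat limit but is non-additive, much like the chord distance of an embedded manifold.

Piazza and Tolley~\cite{PT} turned the example into a general law. They computed the leading violation of additivity, which is quartic in the separation, and showed that Euclidean average distances are always \emph{subadditive}. In Lorentzian signature they found examples of both signs. The effect has since been evaluated in JT gravity~\cite{NPT}, and the related spreading of light cones in a thermal state of gravitons~\cite{CPR}.

All these works go from the state to the distance. But is subadditivity the only law? Or is there a further inequality at each order in the separation, as there is for chords in Euclidean space? To my knowledge this inverse problem has not been addressed.

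Here I solve it locally, up to borderline cases (Theorem~\ref{local}). The only condition sits at fourth order. In the three dimensions of physical space it is equivalent to subadditivity, by a theorem of Hilbert, while in four dimensions it is stronger. I also determine all uniform limits of average distances with a given average metric on a closed manifold of dimension at least three (Theorem~\ref{global}). Finally, in Lorentzian signature there is no local condition at all if the observers may accelerate (Theorem~\ref{lorentz}). As in~\cite{Moriond}, the analysis is kinematical.

\section{Observers, states and average distances}

I use the observers' labels $x\in\R^n$ as coordinates on a slice of constant clock field. This is the unitary gauge of~\cite{Glimmers}, in which two metrics related by a diffeomorphism describe different arrangements of the observers. The distance operator is diagonal in the metric, so the wavefunction enters only through the probability measure $d\mu=|\Psi[h]|^2{\cal D}h$. A \emph{state} will therefore mean a probability measure on smooth Riemannian metrics, and
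\begin{equation}
\bar d(x,y)^2=\av{d_h(x,y)^2}=\int d\mu(h)\,d_h(x,y)^2 .
\end{equation}

To expand at short distance one needs a low-energy assumption. Assign to each metric the momentum scale
\begin{equation}
\Lambda_N(h)=1+\max_{1\le k\le N}\ \sup_x|\partial^kh(x)|^{1/k}.
\end{equation}
I call a state \emph{$N$-regular} if $\av{\Lambda_N^N}<\infty$ and the eigenvalues of all its metrics lie between two fixed positive constants. Let ${\cal A}_N$ be the set of functions $\av{d_h^2}$ of such states. Since $c\,d_h^2=d_{ch}^2$, the total mass of a measure can be absorbed in its metrics. Thus ${\cal A}_N$ is a convex cone, and I need not normalize finite measures.

A \emph{candidate} is a smooth function $D(x,y)$, defined near $x=y=0$, that is symmetric and vanishes for $x=y$. Write
\[
v=y-x,\qquad z=(x+y)/2,\qquad \Delta f=f(y)-f(x).
\]
A candidate is even in $v$, so $D=g_z(v,v)+O(|v|^4)$ for some tensor $g$. Until Sec.~\ref{sec:lor} I take $g$ positive definite. Comparison with the geodesic distance of $g$ defines a quartic form $Q_z$,
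\begin{equation}\label{defQ}
D(x,y)=d_g(x,y)^2-\tfrac1{12}\,Q_z(v)+O(|v|^6).
\end{equation}
The non-additivity biscalar of~\cite{PT} is $C=\frac14|\nabla_yD|_g^2-D=-\frac14Q+O(|v|^5)$. I call $D$ \emph{strictly subadditive} at the origin if $Q_0(v)>0$ for all $v\neq0$.

Let $\Sigma_n$ be the cone of quartic forms in $n$ variables that are sums of squares of quadratic forms.

\begin{theorem}\label{local}
Let $n\ge2$, $N\geq3$, and let $D$ be a candidate.
\begin{enumerate}
\item[(i)] If $D=\av{d_h^2}$ near the origin for an $N$-regular state, then $Q_0\in\Sigma_n$.
\item[(ii)] If $Q_0$ is in the interior of $\Sigma_n$, there are an $N$-regular state and a neighborhood $U$ of the origin such that $D(x,y)=\av{d_h(x,y)^2}$ for all $x,y\in U$.
\end{enumerate}
In particular, for $n=2,3$ every strictly subadditive candidate is locally an average squared distance.
\end{theorem}

The last sentence follows from Hilbert's theorem~\cite{Hilbert} that every non-negative quartic form in at most three variables is a sum of squares. Part (i) is a short step from~\cite{PT}. The main result is (ii), which is proved in Secs.~\ref{sec:jets} and~\ref{sec:exact}.

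\section{A law beyond subadditivity}\label{sec:nec}

The standard expansion of a geodesic distance (eq.~(2.7) of~\cite{PT}), written about the midpoint, is
\begin{equation}\label{exp}
d_h^2=h_z(v,v)+\tfrac1{24}(\partial_v^2h)_z(v,v)-\tfrac1{12}\,|\Gamma_h(v,v)|^2_{h}+O(\Lambda_3^3|v|^5).
\end{equation}
The constant in the remainder is uniform over the state. When $\Lambda_3|v|$ is small, rescale the coordinates by $\Lambda_3$ and Taylor expand a minimizing geodesic, which takes three derivatives of $h$. Otherwise each term of~(\ref{exp}) is separately $O(\Lambda_3^3|v|^5)$.

We can therefore average~(\ref{exp}), and we find $g=\av h$. The combination $h\Gamma_h$ is linear in $h$, so $\av{h\Gamma_h}=g\Gamma_g$. Subtracting~(\ref{exp}) for $g$ gives the formula of Piazza and Tolley in the form
\begin{equation}\label{var}
Q(v)=\av{\,|\Gamma_h(v,v)-\Gamma_g(v,v)|^2_h\,}.
\end{equation}
This is a positive semidefinite quadratic form in the monomials $v^iv^j$. Diagonalizing it proves (i).

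What does this add to $Q\geq0$? By~(\ref{var}), $\sqrt{Q(v)}$ is the Hilbert-space norm of a vector that is quadratic in $v$, and the trace of a quadratic expression is the same in all orthonormal frames. If $\{e_i\}$ and $\{u_k\}$ are $g$-orthonormal frames of the same four-dimensional subspace, the triangle inequality for that norm gives
\begin{equation}\label{eight}
\sqrt{Q(e_4)}\ \le\ \sum_{i=1}^3\sqrt{Q(e_i)}+\sum_{k=1}^4\sqrt{Q(u_k)} .
\end{equation}
Eight-point relations of this kind are the mechanism that separates positive quartics in four variables from sums of squares~\cite{Blekherman}.

Now take $D=|v|^2-Q(v)/12$, with $Q$ a perturbation of the Choi--Lam form~\cite{CL},
\begin{equation}
Q(v)=v_4^4+v_1^2v_2^2+v_2^2v_3^2+v_3^2v_1^2-4v_1v_2v_3v_4+\epsilon|v|^4 .
\end{equation}
The inequality between arithmetic and geometric means gives $Q\ge\epsilon|v|^4$. Let the $e_i$ be the coordinate axes, and the $u_k$ the four vectors $(\pm1,\pm1,\pm1,1)/2$ with an even number of minus signs. Then~(\ref{eight}) reads $\sqrt{1+\epsilon}\le7\sqrt\epsilon$, which fails for $0<\epsilon<1/48$. For every $n\ge4$, therefore, there are strictly subadditive distances that no regular state reproduces.

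\section{Higher orders are unconstrained}\label{sec:jets}

Let $H_m$ be the space of homogeneous polynomials of degree $m$ in $(x,y)$ that are symmetric and vanish for $x=y$. The \emph{$K$-jet} of a candidate, i.e.\ its Taylor polynomial of degree $K$ at the origin, lies in $H_2\oplus\dots\oplus H_K$. I write $[D]_m$ for its component in $H_m$.

\begin{lemma}\label{jets}
If $Q_0$ is in the interior of $\Sigma_n$, then for every $K\geq4$ some finite sum $\sum_a p_a d_{h_a}^2$, with $p_a>0$, has the same $K$-jet as $D$.
\end{lemma}

Only the germs of the $h_a$ matter. Each can be glued to the Euclidean metric outside a ball, and the sum then belongs to every ${\cal A}_N$.

\begin{proof}
Let ${\cal C}_m$ be the convex cone of $m$-jets of such finite sums.

\emph{Fourth order.} Write $Q_0=\sum_{a=1}^rq_a^2$ and pick a $g$-unit vector $e$ at the origin. The first derivatives of a metric at a point are in linear bijection with its Christoffel symbols there. So there are symmetric tensors $k_a$, linear in $x$, with
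\[
\Gamma_{g\pm k_a}(v,v)=\Gamma_g(v,v)\pm\sqrt r\,q_a(v)\,e\qquad\text{at }x=0 .
\]
With equal weights, the $2r$ metrics $g\pm k_a$ average to $g$ and reproduce $Q_0$ by~(\ref{var}). By~(\ref{defQ}) they reproduce the 4-jet of $D$. Hence ${\cal C}_4$ contains the set $\cal O$ of all 4-jets with $g_0>0$ and $Q_0$ interior to $\Sigma_n$. This set is open, because $g_0$ and $Q_0$ depend continuously on the 4-jet.

\emph{Isolating one order.} Fix $m\ge5$. Give the metric with components $h_{ij}(\lambda x)$ the weight $\lambda^{2-m}$. Its contribution has $m$-jet $\sum_{k\le m}\lambda^{k-m}[d_h^2]_k$, which tends to $[d_h^2]_m$ as $\lambda\to\infty$. So the closed convex cone $\overline{{\cal C}_m}\cap H_m$ contains $[d_h^2]_m$ for every $h$. I claim that it is all of $H_m$. By separation, it suffices to show that a linear functional ${\cal L}$ on $H_m$ with ${\cal L}([d_h^2]_m)\ge0$ for all $h$ must vanish.

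Let $\Phi$ be a polynomial map with $\Phi(0)=0$. Then
\begin{equation}\label{pos}
{\cal L}\big([\,d_h(\Phi(x),\Phi(y))^2\,]_m\big)\ge0 .
\end{equation}
When $d\Phi(0)$ is invertible this is the hypothesis applied to $\Phi^*h$, and the general case follows by continuity.

\emph{Flat space.} The products $\Delta a\,\Delta b$, with $a,b$ homogeneous of positive degrees adding up to $m$, span $H_m$. To see this, expand $F\in H_m$ in monomials and use
\begin{equation}\label{polar}
-2F(x,y)=F(x,x)+F(y,y)-F(x,y)-F(y,x).
\end{equation}
If $\deg a\ne\deg b$, apply~(\ref{pos}) to the Euclidean metric with $\Phi=(a\pm b,0,\dots,0)$. The term of degree $m$ is $\pm2\Delta a\,\Delta b$, so
\begin{equation}\label{offdiag}
{\cal L}(\Delta a\,\Delta b)=0\qquad(\deg a\neq\deg b).
\end{equation}
This settles odd $m$. For $m=2j$ there remains the bilinear form $B(a,b)={\cal L}(\Delta a\,\Delta b)$ on polynomials of degree $j$. The choice $\Phi=(a,0,\dots,0)$ shows that $B$ is positive semidefinite.

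\emph{The sphere.} In normal coordinates on the unit sphere,
\begin{equation}\label{sphere}
d(X,Y)^2=|X-Y|^2-|X\wedge Y|^2\left(\tfrac13+O(|X|^2+|Y|^2)\right).
\end{equation}
The factorization holds because, by the law of cosines, $d^2-|X-Y|^2$ is analytic in $|X|^2$, $|Y|^2$ and $X\cdot Y$, and vanishes when $|X|^2|Y|^2=(X\cdot Y)^2$.

Let $\xi$ be a linear form and take $\Phi=(\xi,\xi^{j-1},0,\dots,0)$. This uses $n\ge2$. With $s=\xi(x)$ and $t=\xi(y)$, the term of degree $2j$ in~(\ref{sphere}) is
\[
-\tfrac13\,(st^{j-1}-ts^{j-1})^2=-\tfrac13\left[(\Delta(\xi^j))^2-\Delta(\xi^2)\,\Delta(\xi^{2j-2})\right].
\]
Since $j\ge3$ we have $2\ne2j-2$, and ${\cal L}$ kills the last product by~(\ref{offdiag}). Thus~(\ref{pos}) gives $B(\xi^j,\xi^j)\le0$, and $\xi^j$ lies in the kernel of $B$. Powers of linear forms span the homogeneous polynomials of degree $j$, so $B=0$ and ${\cal L}=0$.

\emph{Conclusion.} The cone ${\cal C}_m$ projects onto ${\cal C}_{m-1}$ and its closure contains $H_m$. By induction, $\overline{{\cal C}_K}$ contains the open set ${\cal O}\times H_5\times\dots\times H_K$. A finite-dimensional convex set has the same interior as its closure, so this open set lies in ${\cal C}_K$.
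\end{proof}

For $j=2$ the wedge product above vanishes. This is why curvature removes the inequalities at all orders except the fourth.

\section{From Taylor coefficients to exact distances}\label{sec:exact}

Lemma~\ref{jets} leaves a remainder, which can be any function of two points that vanishes to high order. As in Nash's embedding theorem~\cite{Nash}, I set aside one configuration that can absorb every small error. It has to be smooth, so that Lemma~\ref{jets} can compensate for its presence.

\begin{lemma}\label{absorb}
For each $N\geq3$ there are an integer $K$ and a function $D_0\in{\cal A}_N$, smooth near $x=y$, with the following property. If $F$ is smooth, symmetric, zero for $x=y$, supported in the unit ball of $\R^{2n}$, and $\|F\|_{C^K}\le1$, then $D_0+F\in{\cal A}_N$.
\end{lemma}

\begin{proof}
Fix an odd integer $j$ with $2j-1>N+2$ and put $K=2n+2j$. An exponent $\alpha\in(2j-1,2j)$ will be chosen at the end.

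\emph{Step 1: moving the observers in flat space.} Suppose that $|\partial^kf|\le L^k$ for all $k\geq1$, with $L\ge1$, and let $e$ be a unit vector. The maps $\Phi_\pm(x)=x\pm f(x)e/2L$ are diffeomorphisms of $\R^n$. They pull the Euclidean metric back to metrics $h_\pm$ with eigenvalues in $[1/4,9/4]$ and $\Lambda_N=O(L)$. Moreover
\begin{equation}\label{flat}
2L^2\,(d_{h_+}^2+d_{h_-}^2)=4L^2|v|^2+(\Delta f)^2 .
\end{equation}

\emph{Step 2: absorbing $F$.} Let $\omega$ label the waves $f_\omega=\cos p\cdot x$ and $\sin p\cdot x$, and let $d\omega$ stand for $d^np$ and a sum over the two. Fourier inversion gives $F(x,y)=\iint\hat F(\omega,\omega')f_\omega(x)f_{\omega'}(y)\,d\omega\, d\omega'$. Here $\hat F$ is real and symmetric, and $|\hat F|\le{\rm const}\,(1+|p|+|p'|)^{-K}$ uniformly in $F$. By~(\ref{polar}),
\begin{equation}\label{fourier}
F=-\tfrac12\iint\hat F\ \Delta f_\omega\,\Delta f_{\omega'}\,d\omega\, d\omega' .
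\end{equation}
Put $w(p)=\min(1,|p|^{-n-\alpha})$ and
\[
W(v)=\int w(p)\,(1-\cos p\cdot v)\,d^np=\tfrac12\int w\,(\Delta f_\omega)^2\,d\omega .
\]
Since $K>2n+\alpha$, there is a constant $A>0$, independent of $F$, with $\int|\hat F|\,d\omega'\le A\,w(p)$. Completing the square with $s=-{\rm sign}\,\hat F$,
\begin{equation}
F+AW=\tfrac14\iint|\hat F|\,\big(\Delta(f_\omega+sf_{\omega'})\big)^2d\omega\, d\omega'
+\tfrac12\int\Big(Aw-\int|\hat F|\,d\omega'\Big)(\Delta f_\omega)^2d\omega .
\end{equation}
The right-hand side has the form $\int(\Delta f)^2d\nu$ with $\nu$ positive. Apply~(\ref{flat}) with $L=1+|p|+|p'|$ in the first integral and $L=1+|p|$ in the second. The moment $\int L^{N+2}d\nu$ is bounded uniformly in $F$, because $K>2n+N+2$ and $\alpha>N+2$. Let $m_0$ be a uniform bound for $\int4L^2d\nu$. Adding the Euclidean metric with weight $m_0-\int4L^2d\nu$, we obtain
\begin{equation}\label{almost}
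F+AW+m_0|v|^2\in{\cal A}_N .
\end{equation}
This would prove the lemma if $W$ were smooth. It is not, and I now cancel its singularity.

\emph{Step 3: superposing scales.} Let $\phi(v)=O(|v|^2)$ be continuous on $\R^n$, rotation invariant, and smooth for $|v|\le r_0$. Write $\phi=\sum_{i=1}^j\phi_i\,r^{2i}+R$, with $r=|v|$ and $R=O(r^{2j+2})$. Define
\[
I_\phi(v)=\int_0^1\phi(v/\ell)\,\ell^{\alpha-1}d\ell=r^\alpha\int_r^\infty\phi(s)\,s^{-\alpha-1}ds .
\]
Splitting the last integral at $r_0$ gives, for $r<r_0$,
\begin{align}
I_\phi(v)&=M_\phi\,r^\alpha-\sum_{i=1}^j\frac{\phi_i\,r^{2i}}{2i-\alpha}-\int_0^1R(tv)\,t^{-\alpha-1}dt ,\label{mellin}\\
M_\phi&=\sum_{i=1}^j\frac{\phi_i\,r_0^{2i-\alpha}}{2i-\alpha}+\int_0^{r_0}R(s)\,s^{-\alpha-1}ds+\int_{r_0}^\infty\phi(s)\,s^{-\alpha-1}ds .\nonumber
\end{align}
Every $v$-derivative of $R(tv)$ is $O(t^{2j+2})$, so the only non-smooth term in~(\ref{mellin}) is $M_\phi r^\alpha$. As $\alpha\uparrow2j$ we have $M_\phi=\phi_j/(2j-\alpha)+O(1)$. If $\phi_j\neq0$, then $M_\phi$ eventually has the sign of $\phi_j$.

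In $W$ the momenta $|p|\le1$ contribute an entire function. The others contribute $I_\chi$, with $\chi(v)=\int_{|\theta|=1}(1-\cos\theta\cdot v)\,d\theta$. Since $j$ is odd, $\chi_j>0$.

Next, let $h$ be a smooth periodic metric on $\R^n$. Let $\psi(v)$ be the average of $d_h(b,b+Ov)^2$ over $b$ in a period cell and over orthogonal matrices $O$. It satisfies the assumptions on $\phi$, because $h$ has positive injectivity radius. Pull $\ell^2h$ back by $x\mapsto b+Ox/\ell$ and integrate the squared distances with the measure $db\,dO\,\ell^{\alpha-3}d\ell$, $0<\ell<1$. The result is $I_\psi$. These metrics have the same eigenvalue bounds as $h$, and $\Lambda_N=O(1/\ell)$. As $\alpha>N+2$, it follows that $I_\psi\in{\cal A}_N$.

\emph{Step 4: a periodic metric with $\psi_j<0$.} Let $\Omega$ be smooth, positive and $2\pi$-periodic, with $\Omega(\sigma)=\cos\sigma$ for $|\sigma|\le1$. Consider the metric $\Omega(\sigma)^2du^2+d\sigma^2$, times flat $\R^{n-2}$. Let $c(\sigma)$ be the coefficient of $u^{2j}$ in the squared distance between $(0,\sigma)$ and $(u,\sigma)$. It is continuous and periodic. For small $\sigma$ and $u$ these two points lie on a parallel of the unit sphere, and
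\[
d^2=4\arcsin^2\!\big(\cos\sigma\,\sin\tfrac u2\big)=u^2-2\sigma^2\,u\tan\tfrac u2+O(\sigma^4),
\]
an expansion analytic in both variables. All odd Taylor coefficients of the tangent are positive. So $c(\sigma_0)<0$ for some small $\sigma_0\ne0$.

Substitute $\sigma=S(\sigma')$, where $S$ is a diffeomorphism with $S(\sigma'+2\pi)=S(\sigma')+2\pi$ that stays close to $\sigma_0$ for most of a period. We can arrange that the mean $\bar c$ of $c\circ S$ is negative. In the coordinates $(u,\sigma',\dots)$, let $P(v)$ be the term of degree $2j$ in the cell average of $d(b,b+v)^2$. Then $P(v_1,0,\dots,0)=\bar c\,v_1^{2j}$.

Finally, let $h$ be the pullback of this metric by the linear map $T={\rm diag}(1,\epsilon,\dots,\epsilon)$. Its coefficient $\psi_j$ is the mean of $P(T\theta)$ over unit vectors $\theta$. As $\epsilon\to0$ this tends to the mean of $\bar c\,\theta_1^{2j}$. Hence $\psi_j<0$ for small $\epsilon>0$.

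Now choose $\alpha$ so close to $2j$ that $M_\chi>0>M_\psi$, and set
\[
D_0=m_0|v|^2+A\Big(W+\frac{M_\chi}{|M_\psi|}\,I_\psi\Big).
\]
The terms in $r^\alpha$ cancel, so $D_0$ is smooth near $v=0$. By~(\ref{almost}) and Step 3, $D_0+F\in{\cal A}_N$ for every admissible $F$, including $F=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}(ii)]
For small $\epsilon>0$ the 4-jet of $D-\epsilon D_0$ is still in the open set $\cal O$. Lemma~\ref{jets} gives a finite sum $D_1\in{\cal A}_N$ such that $G=D-\epsilon D_0-D_1$ is smooth near the origin and has zero $K$-jet.

Let $\zeta$ be a smooth radial cutoff on $\R^{2n}$, supported in the unit ball and equal to one near the origin. The function $F=\epsilon^{-1}\zeta(x/r,y/r)\,G$ has $C^K$ norm $O(r)$, so Lemma~\ref{absorb} applies for small $r$. Then $D_1+\epsilon(D_0+F)$ belongs to ${\cal A}_N$, and it equals $D$ near the origin.
\end{proof}

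Two examples show that the hypotheses cannot simply be dropped. The first is $D=|v|^2-|v|^6$, for which $Q$ vanishes identically. By~(\ref{var}), almost every metric of a regular state reproducing it would have $\Gamma_h=0$ near the origin, and so be constant there. This would give $\av{d_h^2}=|v|^2$ for nearby points. Thus $Q_0\in\Sigma_n$ alone is not sufficient.

The second is $D=|v|^2-|v|^4-|v|^6$. Squared Euclidean distances obey $\sum c_ic_kD(x_i,x_k)\le0$ whenever $\sum c_i=0$~\cite{Schoenberg}. Taking third differences along a line gives $\partial_s^3\partial_t^3D(s,t)\le0$ at $s=t$, while our example gives $+720$. For $n=1$ every $d_h^2$ has the form $(\Delta f)^2$, so averages obey the same inequality and the theorem fails. For $n\ge2$ the example \emph{is} locally an average. Average distances are thus not always Euclidean chord distances, in any codimension.

\section{Large separations}

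How far can non-additivity build up? Let the observers fill a closed connected manifold $M$, and fix their average metric $g$, hence the locally flat limit seen by each of them.

\begin{theorem}\label{global}
Let $\dim M=n\ge3$. A function $\rho$ on $M\times M$ is a uniform limit of average distances of states with $\av h=g$ if and only if $\rho$ is a pseudometric and $\rho\le d_g$. In that case the states can be chosen so that
\begin{equation}\label{sharp}
\sup_{x,y}\av{\big(d_h(x,y)-\rho(x,y)\big)^2}\longrightarrow0 .
\end{equation}
\end{theorem}

The construction uses thin shortcuts. It is known that these can change distances without changing the $L^p$ limit of the metric~\cite{AS,LNN}. The closest precedent is that of Basilio, Kazaras and Sormani~\cite{BKS}, who attach many tunnels to a sphere and obtain its chord distance as an intrinsic flat limit. Here the topology and the average metric are fixed, and $\rho$ is arbitrary.

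\begin{proof}
Necessity is elementary (see also~\cite{PT}). Minkowski's inequality gives the triangle inequality for $\bar d$. Averaging $d_h^2\le\int_0^1h(\dot\gamma,\dot\gamma)\,dt$ along a minimizing $g$-geodesic gives $\bar d\le d_g$. For sufficiency it is enough to prove~(\ref{sharp}). Fix a small $\epsilon>0$.

\emph{The shortcuts.} Choose a finite $\epsilon$-net $\{x_i\}$ for $d_g$. For each pair $i\le k$ choose an embedded arc whose ends $a$, $a'$ are within $\epsilon$ of $x_i$, $x_k$. Since $n\ge3$, the arcs can be taken disjoint. Thicken them to disjoint tubes with coordinates $s\in[0,1]$ and $\xi\in\R^{n-1}$, $|\xi|\le r_0$, the arc being $\xi=0$. In each tube put $\rho_*=\rho(a,a')$.

For any $p\in M$ the function $f=\rho(p,\cdot)$ is 1-Lipschitz for $g$. Its interpolation $\bar f(s)=(1-s)f(a)+sf(a')$ has $|\bar f'|\le\rho_*$, and
\[
|f-\bar f|\le u\equiv C_1\big(s^2(1-s)^2+|\xi|^2\big)^{1/2},
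\]
where $C_1$ does not depend on $p$.

Put $b=\kappa(s)\beta(|\xi|)$ in the tubes and $b=0$ elsewhere. The smooth function $\kappa$ has compact support in $(0,1)$, equals one on $[\tau,1-\tau]$, and is monotone on either side. The smooth function $\beta$ decreases from one, for $|\xi|\le r^2$, to zero, for $|\xi|\ge r$. Taking it to be a fixed profile in $\log|\xi|/\log r$, we have
\begin{equation}\label{cap}
\int|\nabla\beta|^2\,d^{n-1}\xi\longrightarrow0\qquad(r\to0),
\end{equation}
because $n-1\geq2$. Define the smooth metric
\begin{equation}
h_r=(1+\delta)\left[(1-b)\,g+b\,\rho_*^2\,ds^2\right]+\delta\,g+(1+\delta^{-1})\,u^2\,db^2 .
\end{equation}
The last term is a wall that makes it expensive to enter a tube from the side. By~(\ref{cap}), $h_r\to(1+2\delta)g$ in $L^1$ as $r\to0$ at fixed $\delta$ and $\tau$.

\emph{Lower bound.} The function $\tilde f=(1-b)f+b\bar f$ obeys, almost everywhere along any smooth curve,
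\[
|d\tilde f/dt|\le(1-b)\,|\dot\gamma|_g+b\,\rho_*|\dot s|+u\,|\dot b|\le|\dot\gamma|_{h_r}.
\]
The second step uses $(X+Y)^2\le(1+\delta)X^2+(1+\delta^{-1})Y^2$ and the convexity of the square. Taking $p=x$ gives $d_{h_r}(x,y)\ge\rho(x,y)$ whenever $b(x)=b(y)=0$.

\emph{Upper bound.} On an arc, $db$ is supported where $u\le C_1\tau$, and $\int|db|=2$. The $h_r$-length of the arc is therefore at most $\rho_*+C_2(\sqrt\delta+\tau/\sqrt\delta)$, with $C_2$ independent of $\delta<1$, $\tau$ and $r$. Fix first $\delta\le\epsilon$ and then $\tau$ so that this is at most $\rho_*+\epsilon$.

The diameter of $h_r$ is bounded as $r\to0$. Indeed, a radial path out to $|\xi|=r_0$ has $\int|db|\le1$, and the complement of the tubes is connected and carries a fixed metric. Consider
\[
e_r(x)=\max_a\ \max\big\{0,\ d_{h_r}(x,a)-2d_g(x,a)\big\},
\]
where $a$ runs over the ends of all the arcs. These functions are uniformly bounded. If $x$ is not on an arc, then, since $n\ge3$, it can be joined to each $a$ by an almost $g$-minimizing path that avoids the compact set $\{\xi=0,\ s\in{\rm supp}\,\kappa\}$ in every tube. For small $r$ these paths miss the support of $b$, so $e_r(x)=0$. Hence $e_r\to0$ in $L^2$.

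Any two points $x,y$ are within $2\epsilon$ of the two ends of some arc, and that arc has $\rho_*\le\rho(x,y)+4\epsilon$. Travelling through it, and recalling the lower bound, we get
\begin{equation}\label{both}
|d_{h_r}(x,y)-\rho(x,y)|\le13\epsilon+E_r(x)+E_r(y),
\end{equation}
where $E_r=e_r+{\rm diam}(M,g)\,\mathbf 1_{\{b\ne0\}}$ tends to zero in $L^2$.

\emph{Shaking the observers.} Take finitely many vector fields $V_l$ that span every tangent space. Let $\varphi_t$ be the time-one flow of $\sum t_lV_l$, with $t$ uniformly distributed in a small ball. Choose the ball so that $\varphi_t$ moves points by at most $\epsilon$, so that $(1-\epsilon)g\le\varphi_t^*g\le(1+\epsilon)g$, and so that $t\mapsto\varphi_t(x)$ is a submersion on its closure for every $x$. By compactness, $\varphi_t(x)$ then has a probability density bounded uniformly in $x$.

Consider the state $h=\varphi_t^*h_r$. The density bound turns the $L^1$ and $L^2$ limits above into uniform limits of expectation values. For small $r$, using~(\ref{both}),
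\[
(1-C_3\epsilon)\,g\le\av h\le(1+C_3\epsilon)\,g,\qquad \sup_{x,y}\av{(d_h-\rho)^2}\le C_3\epsilon^2 ,
\]
with $C_3$ a numerical constant. Keep this state with probability $1-\theta$, where $\theta=2C_3\epsilon$. With probability $\theta$ use the metric $g'=[\,g-(1-\theta)\av h\,]/\theta$, which lies between $g/2$ and $3g/2$. The average metric is now exactly $g$, and the mean square error is $O(\epsilon)$. Letting $\epsilon\to0$ proves~(\ref{sharp}).
\end{proof}

Perhaps surprisingly, non-additivity of order one does not require any individual distance to fluctuate. By~(\ref{sharp}), all the variances can be as small as we like. The reason is that the observers met by a given geodesic change from one branch of the state to the next. There is no conflict with~(\ref{eight}), since uniform limits do not control $Q$.

\section{Spacetime distances}\label{sec:lor}

Let $x$ now include the reading of the clock field, and let $d_h^2$ be the squared spacetime interval.

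\begin{theorem}\label{lorentz}
Every candidate $D$ whose tensor $g$ is Lorentzian coincides near the origin with $\av{d_h^2}$, for a probability measure on metrics that are all isometric to Minkowski space.
\end{theorem}

\begin{proof}
Choose linear coordinates with $g_0=\eta$, the Minkowski metric. Then $G=D-\eta(v,v)$ has zero 2-jet, and $F=\lambda^{-2}\zeta(x,y)\,G(\lambda x,\lambda y)$ is $O(\lambda)$ in every $C^K$ norm. Equation~(\ref{fourier}) can be written
\[
F=\tfrac18\iint\hat F\left[\big(\Delta(f_\omega-f_{\omega'})\big)^2-\big(\Delta(f_\omega+f_{\omega'})\big)^2\right]d\omega\,d\omega' .
\]
This has the form $\int\pm(\Delta f)^2\,d\nu$, with $\nu$ positive and $\int4L^2d\nu=O(\lambda)$. For the pullbacks of $\eta$ by $\Phi_\pm$, the right-hand side of~(\ref{flat}) becomes $4L^2\eta(v,v)+\eta(e,e)(\Delta f)^2$. Both signs are now available, by taking $e$ along a space axis or the time axis.

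For small $\lambda$ the total weight is less than one, and we give the rest to $\eta$. The average is $\eta(v,v)+F$, which equals $\lambda^{-2}D(\lambda x,\lambda y)$ near the origin. Undoing the rescaling completes the proof.
\end{proof}

These observers generally accelerate, and their clocks do not show proper time. The theorem does not cover the synchronized free-falling observers of~\cite{PT}. It does show that any local inequality for Lorentzian averages must come from restricting the observers or the state. Asking each branch to solve the vacuum Einstein equations gives none.

\section{Conclusions}

I have asked which distances can arise as averages over a superposition of geometries. In three dimensions the inequality of Piazza and Tolley is, in its strict form, a complete local test. In four or more Euclidean dimensions the quartic term must also be a sum of squares, which implies new inequalities such as~(\ref{eight}). In dimension three or more, uniform limits retain only the triangle inequality and the bound by the average metric.

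There are limits to these statements. I have not classified the candidates with $Q_0$ on the boundary of $\Sigma_n$. In Theorem~\ref{local} the probability of large curvature falls faster than any prescribed power, but the curvature is not uniformly bounded, and the neighborhood depends on that power. The states of Theorem~\ref{global} contain ever thinner tubes, so a fixed ultraviolet cutoff may bring further constraints. Finally, I have not solved the Hamiltonian constraint. It would be interesting to know which of the allowed distances the dynamics actually produces.

\end{document}
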